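\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\RGB}{\mathbf{RG}_{B}(\mathcal C)}
\newcommand{\GPD}{\mathbf{Grpd}_{B}(\mathcal C)}
\newcommand{\PXB}{\mathbf{PXMod}_{B}(\mathcal C)}
\newcommand{\XB}{\mathbf{XMod}_{B}(\mathcal C)}
\newcommand{\SH}{\ensuremath{\mathrm{(SH)}}}
\newcommand{\UA}{\ensuremath{\mathrm{(UA)}}}
\newcommand{\PX}{\mathsf{PX}}
\newcommand{\cw}{\mathrel{\triangleright}}

\title[Central extensions and composition of spans]{Central extensions of precrossed modules and composition of spans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
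We give a short proof of a theorem of Cigoli, Duvieusart, Gran and Mantovani: an extension $f\colon X\to Y$ of internal precrossed modules is central relative to crossed modules exactly when the Peiffer commutator $\langle K[f],X\rangle$ is trivial. We identify the semi-direct products defining this commutator with composites of reflexive graphs, viewed as spans, and then write down the groupoid reflection of the kernel pair of $f$. The proof uses neither Smith nor Huq commutators. It is valid in every semi-abelian category, so the hypothesis (UA) of the original theorem can be dropped.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Fix a semi-abelian category $\C$ \cite{JMT} and an object $B$ of $\C$. We write $K[h]$ for the kernel in $\C$ of an arrow $h$. A \emph{reflexive graph} over $B$, or simply a \emph{graph}, is a diagram
\[
\xymatrix{X_1\ar@<5pt>[r]^-{d} \ar@<-5pt>[r]_-{c} & B \ar[l]|-{e}}
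\]
with $de=1_B=ce$. Graphs, together with the arrows $X_1\to Y_1$ that commute with $d$, $c$ and $e$, form a category $\RGB$, in which the internal groupoids form a full subcategory $\GPD$.

The \emph{normalization} of a graph is the object $X=K[d]$, equipped with the restriction $\partial\colon X\to B$ of $c$ and with the action of $B$ by conjugation through $e$. Janelidze \cite{J03} proved that normalization is an equivalence from $\RGB$ to the category $\PXB$ of internal \emph{precrossed modules} over $B$, and that it restricts to an equivalence from $\GPD$ to the category $\XB$ of internal \emph{crossed modules}. When $\C$ satisfies the ``Smith is Huq'' condition \SH, the latter are just the precrossed modules satisfying the Peiffer identity \cite{MM,NT}.

Groupoids form a Birkhoff subcategory of $\RGB$ (see \cite{Ped,DG}). In particular there is a reflection
\[
\xymatrix@=30pt{
\RGB \ar@<1ex>[r]^-{F} \ar@{}[r]|-{\perp} & \GPD \ar@<1ex>[l]
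}
\]
whose unit $\eta$ consists of regular epimorphisms. Following Janelidze and Kelly \cite{JK}, an \emph{extension} is a regular epimorphism $f\colon X_1\to Y_1$ of graphs, and it is \emph{trivial} if the square
\[
\xymatrix{
X_1 \ar[r]^-{f} \ar[d]_{\eta_{X_1}} & Y_1 \ar[d]^{\eta_{Y_1}}\\
F(X_1) \ar[r]_-{F(f)} & F(Y_1)
}
\]
is a pullback. It is \emph{central} if its pullback along some extension is trivial, and \emph{normal} if its pullback along itself is trivial. An extension of precrossed modules is $\XB$-\emph{central} precisely when the corresponding extension of graphs is central.

Everaert and Gran \cite{EG} described these central extensions by a Smith commutator condition in Mal'tsev varieties, and deduced that for groups they are the extensions $f\colon X\to Y$ whose Peiffer commutator $\langle K[f],X\rangle$ is trivial. Duvieusart and Gran \cite{DG} extended the Smith commutator description to exact Mal'tsev categories with coequalizers. Using the internal Peiffer commutator of Cigoli, Mantovani and Metere \cite{CMM}, Cigoli, Duvieusart, Gran and Mantovani \cite[Theorem~2.6]{CDGM} then proved the Peiffer commutator description in every semi-abelian category satisfying a condition \UA. This condition says that an action is determined by its restrictions along any extremal epimorphic cospan.

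In \cite{CDGM}, the vanishing of $\langle K[f],X\rangle$ first gives an equality between two actions of $X$ on $K[f]$. Condition \UA\ extends this to an equality between actions of $X_1$, from which the vanishing of a Huq commutator is deduced. Condition \SH, a consequence of \UA, turns Huq commutators into Smith commutators, and centrality finally comes from the theorem of \cite{DG}.

The proof given here replaces all of these steps, including the theorem of \cite{DG}. It rests on the observation that the semi-direct product $M\rtimes N$ of two precrossed modules is the normalization of the composite of the spans $M_1$ and $N_1$. The condition $\langle K[f],X\rangle=0$ then says that the arrows of the kernel of $f$ can be composed, on either side, with those of $X_1$. Composition on one side splits the kernel pair of $f$ as a composite of spans, and composition on the other side provides the multiplication of its groupoid reflection. No hypothesis on $\C$ is added, so the result (Theorem~\ref{main}) also covers categories where \SH\ fails, such as that of loops \cite{HV}.

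Besides the equivalence and the reflection above, we use only the following standard facts.
\begin{enumerate}
\item[(F1)] The split short five lemma holds in $\C$, and the kernel and the section of a split epimorphism are jointly extremal epimorphic \cite{BB}.
\item[(F2)] Pullbacks and regular epimorphisms in $\RGB$ and in $\PXB$ are computed on the underlying arrows of $\C$ \cite[Section~2]{CMM}. In either category, a morphism therefore factors through a regular epimorphism $u$ with the same domain if and only if it vanishes on $K[u]$. Indeed, $u$ is the cokernel of $K[u]$ in $\C$ \cite{BB}, so such a morphism coequalizes the kernel pair of $u$.
\item[(F3)] In a Mal'tsev category, and hence in $\C$, a graph is a groupoid if and only if it carries a composition of consecutive arrows for which $e$ gives left and right identities \cite{CPP}.
\end{enumerate}

\section{Main result}

When only graphs are involved we omit the subscript $1$. Formulas with elements refer to generalized elements, and in them $e$ stands for the identity arrow at the appropriate object.

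The composite of two graphs $M$ and $N$, viewed as spans, is the graph
\[
M\otimes N=M\times_B N=\{(x,y)\mid dx=cy\},
\]
with $d(x,y)=dy$, $c(x,y)=cx$ and identities $(e,e)$. This operation is functorial and associative. If $u$ and $v$ are regular epimorphisms, so is $u\otimes v=(u\otimes1)(1\otimes v)$, since its two factors are pullbacks of $u$ and $v$. There are natural morphisms of graphs
\[
\iota_1\colon M\to M\otimes N,\ x\mapsto(x,e),
\qquad
\iota_2\colon N\to M\otimes N,\ y\mapsto(e,y).
\]
They are jointly epimorphic by (F1), because $\iota_2$ is a section of the projection to $N$, whose kernel factors through $\iota_1$.

Given morphisms of graphs $m\colon M\to A$ and $n\colon N\to A$, we say that $m$ \emph{composes with} $n$, and write $m\cw n$, if there is a morphism of graphs $m*n$ making the diagram
\[
\xymatrix{
M \ar[r]^-{\iota_1} \ar[dr]_{m} & M\otimes N \ar@{-->}[d]^(.4){m*n} & N \ar[l]_-{\iota_2} \ar[dl]^{n}\\
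& A
}
\]
commute. Such a morphism is unique. This is an instance of Martins-Ferreira's notion of admissibility \cite{MF} (see also \cite{MV}). The properties in the next lemma are of a familiar kind, and we include their proofs.

Call a graph $K$ \emph{totally disconnected} if $d=c$. In that case $ed\colon K\to A$ is a morphism of graphs for every $A$, and we denote it by $0$.

\begin{lemma}\label{rules}
Let $m\colon M\to A$ and $n\colon N\to A$ be morphisms of graphs.
\begin{enumerate}
\item[(a)] If $m\cw n$, then $hmu\cw hnv$ for all morphisms $h$, $u$, $v$ for which these composites are defined.
\item[(b)] $A$ is a groupoid if and only if $1_A\cw 1_A$, and then $m\cw n$ always holds.
\item[(c)] For $K$ totally disconnected and $0\colon K\to A$, one has $0\cw n$ and $m\cw 0$.
\item[(d)] If $A$ is a pullback with projections $p_1$, $p_2$, and $p_im\cw p_in$ for $i=1,2$, then $m\cw n$.
\item[(e)] If $mu\cw nv$ for regular epimorphisms $u$ and $v$, then $m\cw n$.
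\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $h(m*n)(u\otimes v)$.

(b) This is (F3), followed by (a).

(c) Since $d=c$ on $K$, the projections $K\otimes N\to N$ and $M\otimes K\to M$ are morphisms of graphs. Compose them with $n$ and $m$ respectively.

(d) By uniqueness, the two morphisms $(p_im)*(p_in)$ agree over the base of the pullback. The morphism $M\otimes N\to A$ that they induce is $m*n$.

(e) Put $\varphi=(mu)*(nv)$. As $d$ and $c$ vanish on $K[u]$ and $K[v]$, the kernel of $u\otimes v$ is $K[u]\times K[v]$, and its two injections are restrictions of $\iota_1$ and $\iota_2$. These injections are jointly epimorphic by (F1), and $\varphi$ vanishes on both. Hence $\varphi=\psi(u\otimes v)$ for some $\psi$, by (F2). Then $\psi\iota_1u=mu$ and $\psi\iota_2v=nv$, so that $\psi=m*n$.
\end{proof}

We now recall the Peiffer commutator from \cite[Section~3.1]{CMM}. Let $M$ and $N$ be precrossed modules, with graphs $M_1$ and $N_1$. Their \emph{semi-direct product} is the pullback
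\[
M\rtimes N=M_1\times_B N
\]
of $d\colon M_1\to B$ and $\partial\colon N\to B$. It is a precrossed module: its structure morphism is $(x,y)\mapsto cx$, and $B$ acts componentwise, by conjugation through $e$ on $M_1$ and by the given action on $N$. The kernel $j_M\colon x\mapsto(x,0)$ and the section $i_N\colon y\mapsto(e\partial y,y)$ of the projection to $N$ are morphisms of precrossed modules. Writing $+_\PX$ for the coproduct in $\PXB$, form the pushout
\begin{equation}\label{pushout}
\vcenter{\xymatrix@C=9ex{
M+_\PX N \ar[r]^-{[j_M,i_N]} \ar[d]_{[i_M,j_N]} \ar[dr]^{\Sigma} & M\rtimes N \ar[d]\\
N\rtimes M \ar[r] & M\bowtie N
}}
\end{equation}
in $\PXB$. If $m\colon M\to A$ and $n\colon N\to A$ are precrossed submodules, their \emph{Peiffer commutator} $\langle M,N\rangle$ is the image of $K[\Sigma]$ under $[m,n]\colon M+_\PX N\to A$.

\begin{prop}\label{dictionary}
Let $m_1$ and $n_1$ be the morphisms of graphs corresponding to $m$ and $n$. Then $\langle M,N\rangle=0$ if and only if $m_1\cw n_1$ and $n_1\cw m_1$.
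\end{prop}

\begin{proof}
The kernel of $d\colon M_1\otimes N_1\to B$ is $M_1\times_B N$. On it, $c$ is given by $(x,y)\mapsto cx$, and conjugation through $(e,e)$ is componentwise. Thus the normalization of $M_1\otimes N_1$ is the precrossed module $M\rtimes N$, and $\iota_1$, $\iota_2$ restrict to $j_M$, $i_N$. Since normalization is an equivalence, $m_1\cw n_1$ holds exactly when $[m,n]$ factors through $[j_M,i_N]$ in $\PXB$. In the same way, $n_1\cw m_1$ holds exactly when $[m,n]$ factors through $[i_M,j_N]$.

As \eqref{pushout} is a pushout, both conditions hold if and only if $[m,n]$ factors through $\Sigma$. Now $[j_M,i_N]$ and $[i_M,j_N]$ are regular epimorphisms by (F1), hence so is $\Sigma$. By (F2), $[m,n]$ factors through $\Sigma$ if and only if it vanishes on $K[\Sigma]$, that is, $\langle M,N\rangle=0$.
\end{proof}

The last step of this proof is Proposition~3.11 of \cite{CMM}.

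\begin{theorem}\label{main}
Let $\C$ be any semi-abelian category. An extension $f\colon X\to Y$ in $\PXB$ is $\XB$-central if and only if
\[
\langle K[f],X\rangle=0.
\]
\end{theorem}

\begin{proof}
We pass to the corresponding graphs, keeping the same letters. The kernel of the precrossed module morphism becomes the pullback $k\colon K\to X$ of $e\colon B\to Y$ along $f$. The graph $K$ is totally disconnected, $fk=0$, and $k$ maps the kernel of $d\colon K\to B$ isomorphically onto the kernel of $f$ in $\C$. By Proposition~\ref{dictionary}, we have to show that $f$ is central if and only if
\begin{equation}\label{both}
k\cw 1_X\qquad\text{and}\qquad 1_X\cw k.
\end{equation}
The letters (a)--(e) refer to Lemma~\ref{rules}.

Suppose that $f$ is central. Choose an extension $Z\to Y$ for which the projection $f'$ from $P=Z\times_YX$ to $Z$ is trivial. Let $g\colon P\to X$ be the other projection, which is a regular epimorphism, and let $k'=(0,k)\colon K\to P$. Triviality means that $P$ is a pullback with projections $f'$ and $\eta_P$. We have $f'k'=0\cw f'$ by (c) and $\eta_Pk'\cw\eta_P$ by (b), so $k'\cw 1_P$ by (d). Applying $g$ gives $k\cw g$ by (a), and then $k\cw 1_X$ by (e). The same argument with the two sides exchanged gives $1_X\cw k$.

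Conversely, assume \eqref{both}. Let $(R,p_1,p_2)$ be the kernel pair of $f$, with diagonal $\Delta\colon X\to R$, and let $\kappa=(0,k)\colon K\to R$. We shall prove that $p_1$ is a trivial extension. From $0\cw 1_X$ and $k\cw 1_X$ we get $\kappa\cw\Delta$, by (d). Likewise $p_1\cw 0$ and $p_2\cw k$, which hold by (c) and (a), give $1_R\cw\kappa$. So there are morphisms
\[
\theta=\kappa*\Delta\colon K\otimes X\to R,
\qquad
\nu=1_R*\kappa\colon R\otimes K\to R.
\]
The composite $p_1\theta=0*1_X$ is the projection $\pi\colon K\otimes X\to X$, and $\theta\iota_2=\Delta$. Thus $\theta$ is a morphism of split epimorphisms over $X$. Its restriction $K[\pi]\to K[p_1]$ is $(a,0)\mapsto(0,ka)$, where $a$ ranges over the kernel of $d\colon K\to B$, and this is an isomorphism. By (F1), $\theta$ is an isomorphism. We use it to identify $R$ with $K\otimes X$, so that $p_1=\pi$ and $\kappa(a)=(a,e)$.

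Write $\eta=\eta_X$ and $q=1_K\otimes\eta$. Then $q$ is a regular epimorphism, and the square
\begin{equation}\label{square}
\vcenter{\xymatrix{
K\otimes X \ar[r]^-{\pi} \ar[d]_{q} & X \ar[d]^{\eta}\\
K\otimes F(X) \ar[r]_-{\pi} & F(X)
}}
\end{equation}
is a pullback. It therefore suffices to show that $q$ is the reflection of $R$ into groupoids.

To see that $K\otimes F(X)$ is a groupoid, consider the composite
\[
R\otimes R=R\otimes K\otimes X
\xrightarrow{\ \nu\otimes 1\ }
R\otimes X=K\otimes X\otimes X
\xrightarrow{\ 1\otimes(\eta*\eta)\ }
K\otimes F(X),
\]
where $\eta*\eta$ exists by (b). Since $\nu(r,e)=r$ and $\nu(e,a)=\kappa(a)=(a,e)$, its restrictions along $\iota_1$ and $\iota_2$ are
\begin{align*}
(a,x,e,e)&\mapsto(a,x,e)\mapsto(a,\eta x),\\
(e,e,a,x)&\mapsto(a,e,x)\mapsto(a,\eta x).
\end{align*}
Both are equal to $q$. Hence $q\cw q$, and $K\otimes F(X)$ is a groupoid by (e) and (b).

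Finally, let $h\colon K\otimes X\to A$ be a morphism to a groupoid, and write $h\iota_2=t\eta$ with $t\colon F(X)\to A$. By (b) we can form $\bar h=(h\iota_1)*t\colon K\otimes F(X)\to A$. The morphisms $\bar hq$ and $h$ agree on $\iota_1$ and $\iota_2$, so they are equal, and $\bar h$ is the only such factorization because $q$ is an epimorphism. Thus $q$ is the reflection of $R$, and the pullback \eqref{square} is the naturality square of $p_1$. So $f$ is normal, and in particular central.
\end{proof}

\begin{rem}
The proof of necessity follows the pattern of \cite{CDGM}: one checks the condition on a trivial pullback of $f$ and carries it back along a regular epimorphism. The isomorphism $\theta$ is the analogue of the classical description of the kernel pair of a central extension as a product with its kernel (see \cite{BG}), and the multiplication on $K\otimes F(X)$ is modelled on that of the semi-direct product of a groupoid with a module over it.
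\end{rem}

\begin{rem}
The first half of the proof of Proposition~\ref{dictionary} explains why \UA\ is not needed. The arrows $K[f]\rtimes X\to X$ and $X\rtimes K[f]\to X$ provided by $\langle K[f],X\rangle=0$ are used in \cite{CDGM} only as arrows of $\C$, and \UA\ then serves to pass from $X$ to $X_1$. But \eqref{pushout} is a pushout of precrossed modules, so these arrows are $B$-equivariant and already extend to the graphs. For the same reason, Proposition~\ref{dictionary} and Lemma~\ref{rules}(b) show that, in any semi-abelian category, $X$ is a crossed module if and only if $\langle X,X\rangle=0$. This was obtained in \cite{CMM} under \SH.
\end{rem}

\end{document}
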